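\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{open}{Open Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Covering radii of subcodes of codimension $i$\\ of binary and nonbinary linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adding parity checks to a linear code can enlarge its covering radius. In 1990, Calderbank
proved that a subcode of codimension $i$ of a binary linear code with covering radius $R$ has
covering radius at most $2R+2^i-1$, while the known examples exceed $2R$ by only about
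$2^{i/2}$. In this paper, we first prove a theorem of Borsuk type on partitions of a Hamming
space. We then deduce that, over any field $\GF(q)$, the covering radius of the subcode is at
most $2R+\sqrt{2iq^i\ln q}$. For binary codes, the largest possible excess over $2R$ is
therefore $2^{i/2+O(\log i)}$. This settles its exponential growth rate and leaves a factor of
order $\sqrt i$ undetermined. We also construct pairs of codes which show, for every $q$, that
the coefficient $2$ cannot be lowered and that the excess does grow exponentially with $i$.

\medskip\noindent
\textbf{Keywords} Linear code $\cdot$ subcode $\cdot$ covering radius $\cdot$ Borsuk--Ulam
theorem $\cdot$ discrepancy

\smallskip\noindent
\textbf{Mathematics Subject Classification} 94B75 $\cdot$ 94B05 $\cdot$ 05D40
\end{abstract}

\section{Introduction}

We first fix the terminology on covering radii. Let $q$ be a prime power. An $[n,k]$
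\emph{linear code} $\C$ over $\GF(q)$ is a $k$-dimensional subspace of $\GF(q)^n$. We write
$\wt(\mathbf x)$ for the Hamming weight of a vector $\mathbf x$, and $d$ for the Hamming
distance between vectors or between sets of vectors. The \emph{covering radius} of $\C$ is
\[
R(\C)=\max\{d(\mathbf x,\C):\mathbf x\in\GF(q)^n\}.
\]
A \emph{subcode of codimension $i$} of $\C$ is a subspace $\C_0\subseteq\C$ of dimension
$k-i$. Equivalently, $\C_0$ is obtained by imposing $i$ further independent parity checks. The
zero code is allowed, and its covering radius is $n$. Accounts of covering codes are given in
\cite{CHLL97,GS85}.

Clearly $R(\C_0)\ge R(\C)$. Bounds in the other direction have been studied since the 1980s.
For binary codes, Adams \cite{Adams86} showed that $R(\C_0)\le 2R(\C)+1$ when $i=1$. Iterating
this inequality multiplies $R(\C)$ by $2^i$. Calderbank \cite{Cal90} discovered that the
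factor $2$ has to be paid only once. From Lov\'asz's theorem on the chromatic number of Kneser
graphs \cite{Lov78}, he derived the bound
\begin{equation}\label{eq:cal}
R(\C_0)\le 2R(\C)+2^i-1
\end{equation}
for binary codes. Hou \cite{Hou91} gave a bound of sphere-covering type, in which the excess
over $2R(\C)$ grows with $R(\C)$. These results lead to the quantity
\[
e_q(i)=\sup\{R(\C_0)-2R(\C)\},
\]
where $\C$ runs over the linear codes of all lengths over $\GF(q)$, and $\C_0$ runs over their
subcodes of codimension $i$. By (\ref{eq:cal}), $e_2(i)\le 2^i-1$, and we know of no published
upper bound of smaller order than $2^i$. In the other direction, the codes of small dimension
of Graham and Sloane \cite{GS85}, paired with the zero subcode, show that $e_2(i)$ has order
at least $2^{i/2}$. This leaves the following problem.

\begin{problem}\label{prob:main}
What is the exponential growth rate of $e_2(i)$? In particular, is $e_2(i)$ close to $2^i$ or
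to $2^{i/2}$?
\end{problem}

We solve Problem \ref{prob:main} by proving that
\begin{equation}\label{eq:main}
2^{i/2-1}\le e_2(i)\le\sqrt{2i(2^i-1)\ln 2}
\end{equation}
for every $i\ge1$. The upper bound extends to all finite fields. For every $q$, we also prove
that the coefficient $2$ is optimal and that $e_q(i)$ is exponential in $i$.

The upper bound builds on two earlier ideas. From Calderbank \cite{Cal90} we take the idea of
colouring the vectors supported on a deepest coset leader of $\C_0$ by the cosets of $\C_0$ in
$\C$. From Hollender, Manurangsi, Meka and Suksompong \cite{HMMS25} and from Dupr\'e la Tour
and Fujii \cite{DF25} we take the idea of following a topological argument by random rounding.
They used it to bound the discrepancy of non-additive set functions, and Alipour and Jafari
\cite{AJ26} applied their theorem to generalized Kneser graphs. For $q=2$, our partition
theorem also follows from that theorem, with a weaker constant. We give a direct proof that
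works for all $q$.

\section{Preliminaries}

This section collects the facts on syndromes, equivariant maps and product measures that the
proofs require. Throughout, $\one$ denotes the all-one vector.

\subsection{Distances to a linear code}\label{sec:dist}

Let $\C_0$ be a linear code of length $n$ over $\GF(q)$, and put
$\|\mathbf x\|=d(\mathbf x,\C_0)$. Since $\C_0$ is a subspace,
\begin{equation}\label{eq:norm}
\|\mathbf x+\mathbf x'\|\le\|\mathbf x\|+\|\mathbf x'\|,\qquad
\|\lambda\mathbf x\|=\|\mathbf x\|,\qquad
\|\mathbf x\|\le\wt(\mathbf x)
\end{equation}
for all $\mathbf x,\mathbf x'\in\GF(q)^n$ and $\lambda\in\GF(q)^*$.

Let $H$ be an $N\times n$ parity-check matrix of $\C_0$ of rank $N$. For
$\mathbf y\in\GF(q)^N$, let $\ell(\mathbf y)$ be the least number of columns of $H$ whose span
contains $\mathbf y$. Then $\|\mathbf x\|=\ell(H\mathbf x)$. If $V$ is an $i$-dimensional
subspace of $\GF(q)^N$, then $\C_0$ has codimension $i$ in the code
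$\C=\{\mathbf x:H\mathbf x\in V\}$, and
\begin{equation}\label{eq:synd}
R(\C_0)=\max_{\mathbf y}\ell(\mathbf y),\qquad
R(\C)=\max_{\mathbf y}\min_{\mathbf v\in V}\ell(\mathbf y-\mathbf v).
\end{equation}

\subsection{Equivariant maps}

A nonempty topological space is \emph{$r$-connected} if it is path-connected and its homotopy
groups $\pi_1,\dots,\pi_r$ are trivial. For $k\ge1$, the \emph{$k$-skeleton} of a convex
polytope $P$ is the union of its faces of dimension at most $k$, where $P$ itself counts as a
face. As $P$ is contractible, its $k$-skeleton is $(k-1)$-connected by cellular approximation.
We use Dold's generalization of the Borsuk--Ulam theorem \cite{Dold83}; see also
\cite[Section 6.2]{Mat03}.

\begin{theorem}\label{thm:dold}
Let $G$ be a nontrivial finite group and $k\ge1$. Let $X$ be a $(k-1)$-connected $G$-space,
and let $Y$ be a finite simplicial complex of dimension at most $k-1$ on which $G$ acts
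simplicially and freely. Then there is no continuous $G$-equivariant map from $X$ to $Y$.
\end{theorem}

\subsection{Product measures}

Let $\mu=\mu_1\times\dots\times\mu_D$ be a product of probability measures on $\GF(q)$. We
call a coordinate $t$ \emph{random} if $\mu_t$ is not a point mass. Suppose that at most $k$
coordinates are random, where $k\ge1$. Let $f:\GF(q)^D\to\mathbb R$ satisfy
$|f(\mathbf y)-f(\mathbf y')|\le d(\mathbf y,\mathbf y')$ for all $\mathbf y,\mathbf y'$.
McDiarmid's inequality \cite{McD89} states that, for $s\ge0$,
\begin{equation}\label{eq:mcd}
\mu(f\ge\E f+s)\le e^{-2s^2/k}
\quad\text{and}\quad
\mu(f\le\E f-s)\le e^{-2s^2/k}.
\end{equation}
It has the following standard consequence.

\begin{lemma}\label{lem:close}
Let $\mu$ have at most $k$ random coordinates, and let $M\ge1$. If $A,B\subseteq\GF(q)^D$
satisfy $\mu(A)\ge1/M$ and $\mu(B)\ge1/M$, then $d(A,B)\le\sqrt{2k\ln M}$.
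\end{lemma}

\begin{proof}
Put $f(\mathbf y)=d(\mathbf y,A)$ and $s_0=\sqrt{(k\ln M)/2}$. Since $f$ vanishes on $A$, the
second inequality in (\ref{eq:mcd}) with $s=\E f$ gives $\E f\le s_0$. If $d(A,B)\le\E f$, we
are done. Otherwise, since $f\ge d(A,B)$ on $B$, the first inequality with $s=d(A,B)-\E f$
gives $d(A,B)-\E f\le s_0$. Hence $d(A,B)\le2s_0$.
\end{proof}

\section{Partitions of $\GF(q)^D$ into $M$ classes}

In this section, we show that in every partition of $\GF(q)^D$ into $M$ classes, some class
comes close to one of its translates by a nonzero multiple of $\one$. The bound does not
depend on $D$.

The first step is to find a product measure with few random coordinates for which no class has
a unique most likely translate. The map into a join of copies of the group used below is a
standard device in the colouring of Kneser hypergraphs \cite{Mat03,Sar90}.

\begin{lemma}\label{lem:tie}
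Let $D,k\ge1$ and let $A_1,\dots,A_k\subseteq\GF(q)^D$. There is a product measure $\mu$ with
at most $k$ random coordinates such that, for each $j$, the maximum of $\mu(A_j+\lambda\one)$
over $\lambda\in\GF(q)$ is attained by at least two values of $\lambda$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the simplex of probability measures on $\GF(q)$. We identify the product
measures with the points of the polytope $\Delta^D$, and let $X$ be its $k$-skeleton. The
smallest face containing $\mu$ has dimension $\sum_{t}(\#\mathrm{Supp}(\mu_t)-1)$. Hence every
$\mu\in X$ has at most $k$ random coordinates. The additive group $G$ of $\GF(q)$ acts on $X$
by $(g\mu)(S)=\mu(S-g\one)$.

Let $Y$ be the set of nonnegative real arrays $(z_{j,\lambda})_{1\le j\le k,\,\lambda\in G}$
that have total sum $1$ and at most one nonzero entry for each $j$. Then $Y$ is a simplicial
complex of dimension $k-1$. The group $G$ acts on $Y$ by $(gz)_{j,\lambda}=z_{j,\lambda-g}$.
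This action is free, because every $z\in Y$ has a row with exactly one nonzero entry, and a
nonzero $g$ moves that entry.

For $\mu\in X$, define
\[
h_{j,\lambda}(\mu)=\max\Bigl\{0,\ \mu(A_j+\lambda\one)
-\max_{\lambda'\ne\lambda}\mu(A_j+\lambda'\one)\Bigr\}.
\]
These functions are continuous, and $h_{j,\lambda}(g\mu)=h_{j,\lambda-g}(\mu)$. Moreover,
$h_{j,\lambda}(\mu)>0$ if and only if $\lambda$ is the unique maximizer for $A_j$. If the
lemma were false, the array $h(\mu)$ would be nonzero for every $\mu\in X$. Dividing it by the
sum of its entries would give a continuous equivariant map from $X$ to $Y$. Since $X$ is
$(k-1)$-connected, this contradicts Theorem \ref{thm:dold}.
\end{proof}

\begin{theorem}\label{thm:partition}
Let $D\ge1$ and $M\ge2$, and let $\GF(q)^D$ be the disjoint union of $A_1,\dots,A_M$, where
empty classes are allowed. Put $k=M-1$ if $q=2$, and $k=M$ otherwise. Then there are vectors
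$\mathbf y,\mathbf y'$ in the same class and an element $\lambda\in\GF(q)^*$ such that
\[
\wt(\mathbf y-\mathbf y'-\lambda\one)\le\sqrt{2k\ln M}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:tie} to $A_1,\dots,A_k$, and let $\mu$ be the resulting measure. If
$q=2$, then $\mu(A_j)=\mu(A_j+\one)$ for $j<M$. Both $\{A_j\}$ and $\{A_j+\one\}$ are
partitions of the space, so this equality also holds for $j=M$. Thus, for every $q$, the
conclusion of Lemma \ref{lem:tie} holds for all $M$ classes.

Choose $j$ with $\mu(A_j)\ge1/M$. The maximum of $\mu(A_j+\lambda\one)$ is then at least
$1/M$, and it is attained at two distinct elements $\lambda_1$ and $\lambda_2$. By Lemma
\ref{lem:close}, there are $\mathbf y,\mathbf y'\in A_j$ with
$d(\mathbf y+\lambda_1\one,\mathbf y'+\lambda_2\one)\le\sqrt{2k\ln M}$. It remains to take
$\lambda=\lambda_2-\lambda_1$.
\end{proof}

\begin{remark}
Making all $q$ translates of a class equally likely would cost $q-1$ random coordinates per
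class. A tie between the two most likely translates costs only one. We lose control of
$\lambda$ in this way, but by (\ref{eq:norm}) its value is irrelevant for linear codes.
\end{remark}

\section{An upper bound on the covering radii of subcodes}

In this section, we apply Theorem \ref{thm:partition} to the vectors supported on a deepest
coset leader of the subcode.

\begin{theorem}\label{thm:upper}
Let $\C$ be a linear code over $\GF(q)$, and let $\C_0$ be a subcode of codimension $i\ge1$.
Then
\[
R(\C_0)\le2R(\C)+\sqrt{2iq^i\ln q}.
\]
If $q=2$, then
\[
R(\C_0)\le2R(\C)+\sqrt{2i(2^i-1)\ln2}.
\]
\end{theorem}

\begin{proof}
Let $n$ be the length of $\C$, and put $R=R(\C)$, $D=R(\C_0)$ and $M=q^i$. Since $\C_0$ is not
the whole space, $D\ge1$. Write $\|\cdot\|$ for the distance to $\C_0$. Choose a vector
$\mathbf x$ of least weight in a coset at distance $D$ from $\C_0$, so that
$\|\mathbf x\|=\wt(\mathbf x)=D$. After permuting the coordinates, we may assume that
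$\mathbf x=(x_1,\dots,x_D,0,\dots,0)$. The linear map
\[
\varphi:\GF(q)^D\longrightarrow\GF(q)^n,\qquad
\varphi(\mathbf y)=(x_1y_1,\dots,x_Dy_D,0,\dots,0),
\]
preserves weights and sends $\one$ to $\mathbf x$.

Let $\mathbf c_1,\dots,\mathbf c_M$ represent the cosets of $\C_0$ in $\C$. Every vector is
within distance $R$ of $\C$. Hence, for each $\mathbf y\in\GF(q)^D$, there is an index $j$
with $\|\varphi(\mathbf y)-\mathbf c_j\|\le R$. Put $\mathbf y$ in the class $A_j$ for the
least such $j$.

Let $k$, $\lambda$ and $\mathbf y,\mathbf y'\in A_j$ be given by Theorem \ref{thm:partition}
for this partition. We have
\[
\lambda\mathbf x=\bigl(\varphi(\mathbf y)-\mathbf c_j\bigr)
-\bigl(\varphi(\mathbf y')-\mathbf c_j\bigr)
-\varphi(\mathbf y-\mathbf y'-\lambda\one).
\]
Since $\lambda\ne0$, it follows from (\ref{eq:norm}) that
\[
D=\|\lambda\mathbf x\|\le R+R+\wt(\mathbf y-\mathbf y'-\lambda\one)\le2R+\sqrt{2k\ln M}.
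\]
Substituting the values of $k$ and $M$ gives both inequalities.
\end{proof}

\begin{example}
Table \ref{tab:compare} compares the two upper bounds on $e_2(i)$. For instance, adding ten
parity checks to a binary linear code with covering radius $R$ gives a code with covering
radius at most $2R+119$, where (\ref{eq:cal}) gives $2R+1023$.
\end{example}

\begin{table}[htbp]
\centering
\caption{Upper bounds on $e_2(i)$}
\label{tab:compare}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$i$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
Bound (\ref{eq:cal}) & 1 & 3 & 7 & 15 & 31 & 63 & 127 & 255 & 511 & 1023\\
\hline
Theorem \ref{thm:upper} & 1 & 2 & 5 & 9 & 14 & 22 & 35 & 53 & 79 & 119\\
\hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:trivial}
The pair $\C=\GF(q)^i$, $\C_0=\{\mathbf 0\}$ shows that $e_q(i)\ge i$. So the binary bound of
Theorem \ref{thm:upper}, rounded down, is attained for $i=1$ and $i=2$.
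\end{remark}

\section{Codes whose subcodes have large covering radii}

In this section, we bound $e_q(i)$ from below. We first treat binary codes, which completes
the solution of Problem \ref{prob:main}, and then turn to arbitrary fields.

\subsection{Binary codes}

The next lemma is known. The codes are those of Graham and Sloane \cite{GS85}, and the second
moment argument goes back to Helleseth, Kl{\o}ve and Mykkeltveit \cite{HKM78}. We include the
short proof.

\begin{lemma}\label{lem:RM}
Let $m\ge1$ and $r\ge0$. Let $\C$ be obtained from the first order Reed--Muller code of length
$4^m$ by appending $2r$ copies of one coordinate. Then $\C$ has length $n=4^m+2r$, dimension
$2m+1$ and covering radius $(n-2^m)/2$.
\end{lemma}

\begin{proof}
Every position carries a label $a\in\GF(2)^{2m}$, and each label occurs an odd number of
times. For $u\in\GF(2)^{2m}$ and $b\in\GF(2)$, the codeword $\mathbf c_{u,b}$ has the entry
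$u\cdot a+b$ in the positions labelled $a$. Given $\mathbf x\in\GF(2)^n$, let $s_a$ be the sum
of $(-1)^{x_t}$ over the positions $t$ labelled $a$. Then $s_a$ is odd, and
\[
n-2d(\mathbf x,\mathbf c_{u,b})=(-1)^b\sum_a s_a(-1)^{u\cdot a}.
\]
The mean square of the last sum over all $u$ is $\sum_as_a^2\ge4^m$. So the left side is at
least $2^m$ for some $u$ and $b$, which gives $R(\C)\le(n-2^m)/2$. For equality, let
$\mathbf x$ be a bent function on the original positions, and let it have $r$ ones on the
appended positions. Then the sum equals $\pm2^m$ for every $u$.
\end{proof}

\begin{theorem}\label{thm:binary}
The inequalities (\ref{eq:main}) hold for every $i\ge1$. In particular,
\[
\lim_{i\to\infty}\frac{\log_2e_2(i)}{i}=\frac12.
\]
\end{theorem}

\begin{proof}
The upper bound is part of Theorem \ref{thm:upper}. For $i\le2$, the lower bound follows from
Remark \ref{rem:trivial}. For $i=2m+1$, take the code $\C$ of Lemma \ref{lem:RM} and its zero
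subcode. This gives $e_2(i)\ge n-2R(\C)=2^m$. For $i=2m+2$, take the direct sum
$\C\oplus\GF(2)$, which has length $n+1$ and the same covering radius. This gives
$e_2(i)\ge2^m+1$. In both cases $e_2(i)\ge2^{i/2-1}$.
\end{proof}

\begin{remark}
Theorem \ref{thm:binary} answers Problem \ref{prob:main}. Since $r$ is arbitrary in Lemma
\ref{lem:RM}, the answer is the same if only codes with large covering radius are considered.
\end{remark}

\subsection{Codes over arbitrary finite fields}

For $q>2$, the zero subcode is of no use. Indeed, a code of fixed dimension and large length
$n$ has covering radius at least $(1-1/q-o(1))n$, by the sphere-covering bound. We therefore
construct another subcode, in which most syndromes need only about half as many columns of the
parity-check matrix as the syndrome $\one$ does.

For $\mathbf y\in\GF(q)^N$ and $\lambda\in\GF(q)$, let $n_\lambda(\mathbf y)$ be the number of
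entries of $\mathbf y$ equal to $\lambda$. Define
\begin{equation}\label{eq:F}
F(\mathbf y)=\wt(\mathbf y)+\max_{\lambda\ne0}n_\lambda(\mathbf y)
=N-\Bigl(n_0(\mathbf y)-\max_{\lambda\ne0}n_\lambda(\mathbf y)\Bigr).
\end{equation}
Put $L=q!$. Let $H$ be the matrix whose columns are all the nonzero $\mathbf h\in\GF(q)^N$
with $F(\mathbf h)\le L$. The unit vectors are among them, so $H$ has rank $N$. Let $\C_0(N)$
be the code with parity-check matrix $H$, and let $\ell$ be as in Section \ref{sec:dist}.

\begin{lemma}\label{lem:ell}
For every $\mathbf y\in\GF(q)^N$,
\[
\frac{F(\mathbf y)}{L}\le\ell(\mathbf y)\le\frac{F(\mathbf y)}{L}+q-1.
\]
\end{lemma}

\begin{proof}
For $\lambda\ne0$, put $\psi_\lambda(0)=0$, $\psi_\lambda(\lambda)=2$, and $\psi_\lambda(a)=1$
for all other $a\in\GF(q)$. Then $\psi_\lambda(a+b)\le\psi_\lambda(a)+\psi_\lambda(b)$. This
is trivial if $a=0$ or $b=0$, and otherwise the right side is at least $2$. Since
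$F(\mathbf y)=\max_{\lambda\ne0}\sum_t\psi_\lambda(y_t)$, the function $F$ is subadditive. It
is also invariant under multiplication by nonzero scalars. Hence
$F(\mathbf y)\le L\,\ell(\mathbf y)$, which is the lower bound.

For the upper bound, let $w=\max_{\lambda\ne0}n_\lambda(\mathbf y)$. For $1\le j\le w$, form
$\mathbf y^{(j)}$ from $\mathbf y$ by keeping the $j$-th occurrence of each nonzero symbol, if
there is one, and replacing all other entries by zero. Then $\mathbf y=\sum_j\mathbf y^{(j)}$.
Each $\mathbf y^{(j)}$ has weight between $1$ and $q-1$, and
$F(\mathbf y^{(j)})=\wt(\mathbf y^{(j)})+1$. Let $b_r$ be the number of these vectors that
have weight $r$. Then
\[
\sum_{r=1}^{q-1}(r+1)b_r=\wt(\mathbf y)+w=F(\mathbf y).
\]
Note that $r+1$ divides $L$. Split the vectors of weight $r$ into $\lceil(r+1)b_r/L\rceil$
groups with at most $L/(r+1)$ members each. By subadditivity, the sum of each group is a
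column of $H$. Therefore
\[
\ell(\mathbf y)\le\sum_{r=1}^{q-1}\left\lceil\frac{(r+1)b_r}{L}\right\rceil
\le\frac{F(\mathbf y)}{L}+q-1. \qedhere
\]
\end{proof}

We say that a subspace $V$ of $\GF(q)^N$ \emph{has margin $\gamma$} if, for every
$\mathbf y\in\GF(q)^N$, there is a $\mathbf v\in V$ with
\[
n_0(\mathbf y-\mathbf v)-\max_{\lambda\ne0}n_\lambda(\mathbf y-\mathbf v)\ge\gamma.
\]

\begin{lemma}\label{lem:margin}
Let $V$ be an $i$-dimensional subspace of $\GF(q)^N$ with margin $\gamma$. Then $\C_0(N)$ has
codimension $i$ in a linear code $\C$ such that
\[
R(\C_0(N))\ge\frac{2N}{L}
\quad\text{and}\quad
R(\C_0(N))-2R(\C)\ge\frac{2\gamma}{L}-2(q-1).
\]
\end{lemma}

\begin{proof}
Take $\C=\{\mathbf x:H\mathbf x\in V\}$. Since $F(\one)=2N$, the first inequality follows from
(\ref{eq:synd}) and Lemma \ref{lem:ell}. By (\ref{eq:F}), every $\mathbf y$ admits a
$\mathbf v\in V$ with $F(\mathbf y-\mathbf v)\le N-\gamma$. Using (\ref{eq:synd}) and Lemma
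\ref{lem:ell} again, we get $R(\C)\le(N-\gamma)/L+q-1$. The second inequality follows.
\end{proof}

To obtain subspaces of small dimension and large margin, we use higher moments of the symbol
counts.

\begin{lemma}\label{lem:moments}
Put $\tau=q^2-q+2$. There is a constant $\kappa>0$, depending only on $q$, with the following
property. For all sufficiently large $m$ and $N=q^m$, the space $\GF(q)^N$ has a subspace of
dimension at most $\tau m$ with margin $\kappa\sqrt N$.
\end{lemma}

\begin{proof}
Let $\mathrm{Tr}$ be the trace from $\GF(q^m)$ to $\GF(q)$, and let
\[
V=\bigl\{\bigl(\mathrm{Tr}(g(\alpha))\bigr)_{\alpha\in\GF(q^m)}:
g\in\GF(q^m)[X],\ \deg g<\tau\bigr\}.
\]
Then $\dim V\le\tau m$ and $\one\in V$. Fix $\mathbf y\in\GF(q)^N$, and choose
$\mathbf v\in V$ uniformly at random. By Lagrange interpolation, any $\tau$ entries of
$\mathbf y-\mathbf v$ are independent and uniform on $\GF(q)$. For each of the $\binom q2$
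unordered pairs $\{\lambda,\lambda'\}$ of distinct field elements, put
\[
Z_{\lambda,\lambda'}
=\frac{\bigl(n_\lambda(\mathbf y-\mathbf v)-n_{\lambda'}(\mathbf y-\mathbf v)\bigr)^2}{N}.
\]
Let $P$ be the product and $S$ the sum of these nonnegative random variables.

Both $P$ and $PS$ are polynomials of degree at most $\tau$ in the symbol counts. Hence they
are sums of terms that each depend on at most $\tau$ entries. So $\E P$ and $\E(PS)$ are the
same as for a uniformly random vector of $\GF(q)^N$, and in particular they do not depend on
$\mathbf y$. As $N\to\infty$, the moments of the normalized multinomial distribution converge
to those of its Gaussian limit. In that limit, $Z_{\lambda,\lambda'}$ becomes
$(\xi_\lambda-\xi_{\lambda'})^2/q$, where the $\xi_\lambda$ are independent standard normal
variables. Thus $\E P\to a$ and $\E(PS)\to b$, where $a$ and $b$ are positive and depend only
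on $q$.

Put $K=(b+2)/a$. For all large $m$ we have $\E\bigl(P(K-S)\bigr)\ge1$, so $P(K-S)\ge1$ for
some $\mathbf v\in V$. For this $\mathbf v$ we get $S<K$ and $P\ge1/K$. Every factor of $P$ is
less than $K$, and therefore every factor is at least $K^{-\binom q2}$. Let
$\kappa^2=K^{-\binom q2}$. Then any two symbol counts of $\mathbf y-\mathbf v$ differ by at
least $\kappa\sqrt N$. If $\lambda$ is the most frequent symbol of $\mathbf y-\mathbf v$, then
$\mathbf v+\lambda\one\in V$ satisfies the condition in the definition of the margin.
\end{proof}

\begin{theorem}\label{thm:qary}
Let $q$ be a prime power.
\begin{itemize}
\item[\rm(i)] There are linear codes $\C$ over $\GF(q)$ with subcodes $\C_0$ of codimension
$1$ such that $R(\C_0)$ is arbitrarily large and $R(\C_0)\ge2R(\C)-2(q-1)$. Hence the
coefficient $2$ in Theorem \ref{thm:upper} cannot be lowered, whatever additive term depending
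on $q$ and $i$ is allowed.
\item[\rm(ii)] There is a constant $c_q>0$ such that, for all sufficiently large $i$,
\[
c_q\,q^{\,i/(2q^2-2q+4)}\le e_q(i)\le\sqrt{2i\ln q}\;q^{\,i/2}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) The span of $\one$ has margin $0$, as one sees by subtracting a most frequent symbol.
Apply Lemma \ref{lem:margin} and let $N\to\infty$. By Theorem \ref{thm:upper}, $R(\C)$ tends
to infinity together with $R(\C_0)$. This gives the last assertion.

(ii) The upper bound is Theorem \ref{thm:upper}. For the lower bound, let
$m=\lfloor i/\tau\rfloor$ and $N=q^m$. For large $i$ we have $\tau m\le i\le N$. So the
subspace of Lemma \ref{lem:moments} is contained in a subspace of dimension exactly $i$, which
also has margin $\kappa\sqrt N$. By Lemma \ref{lem:margin},
\[
e_q(i)\ge\frac{2\kappa}{L}\,q^{m/2}-2(q-1).
\]
Since $m>i/\tau-1$, the lower bound follows.
\end{proof}

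\section{Summary}

We proved that imposing $i$ further parity checks on a linear code over $\GF(q)$ with covering
radius $R$ gives a code with covering radius at most $2R+\sqrt{2iq^i\ln q}$. For binary codes,
this replaces the term $2^i-1$ in Calderbank's bound by roughly its square root, and it shows
that the largest possible excess over $2R$ is $2^{i/2+O(\log i)}$.

We also constructed the codes $\C_0(N)$. They show that, over every finite field, one parity
check can double the covering radius up to an additive constant, and that $i$ parity checks
can add to this an amount exponential in $i$.

Two gaps remain. The two sides of (\ref{eq:main}) differ by a factor of order $\sqrt i$, which
comes from the factor $\ln M$ in Lemma \ref{lem:close}. For $q>2$, the exponents in Theorem
\ref{thm:qary} do not match.

\begin{open}
Let $q>2$. Does $\frac1i\log_qe_q(i)$ tend to $\frac12$ as $i\to\infty$?
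\end{open}

\end{document}
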